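\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\title{Optimal families of moments for area measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{52B45, 52A20, 53C65}
\keywords{Area measure, valuation, moment map, first variation}

\begin{abstract}
We prove that a continuous area measure of degree $k\geq 1$ on an $n$-dimensional euclidean space is determined by its moments of any fixed order $r\geq 2$ along a subspace of dimension $n-k$. It is a first variation as soon as its centroid is orthogonal to such a subspace. The dimension $n-k$ is optimal.

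We then find the least number of test functions needed to determine an area measure. Two continuous functions suffice in all dimensions and positive degrees, and one suffices for smooth area measures. For smooth test functions the least number is $\binom n2$ in degree $1$, and $n-k$ in each degree $k>n/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}

Fix a euclidean space $V$ of dimension $n\geq 2$, with unit ball $B$ and unit sphere $\Sp$. The surface area measure of a convex body $K$ satisfies
\[
 \left.\frac{d}{dt}\right|_{t=0}\vol(K+tL)=\int_\Sp h_L\,\ed S_{n-1}(K),\qquad \int_\Sp u\,\ed S_{n-1}(K,u)=0,
\]
where $h_L$ denotes the support function of $L$. The second formula follows from the first by translation invariance.

Both formulas have counterparts for other valuations. Let $\Val_k$ be the space of continuous, translation invariant, $k$-homogeneous real valuations on convex bodies. A translation invariant form $\omega$ of bidegree $(k,n-k-1)$ on $V\times\Sp$ assigns to each body $K$ a signed measure $\Phi(K)$ on $\Sp$ by integration over the normal cycle:
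\[
 \Phi_f(K):=\int_\Sp f\,\ed\Phi(K)=\int_{\nc(K)}f(u)\,\omega,\qquad f\in C(\Sp).
\]
Such maps $\Phi$ are the {\it smooth area measures} of Wannerer \cite{wannerer_module}. They form a space $\Area_k^{sm}$, and their total masses $\Phi_1$ form the space $\Val_k^{sm}$ of smooth valuations. One also puts $\Val_n^{sm}=\R\vol$. By \cite[Proposition 2.2]{wannerer_module}, each $\phi\in\Val^{sm}_{k+1}$ has a {\it first variation} $\delta\phi\in\Area_k^{sm}$, characterized by
\begin{equation}\label{eq_variation}
 \left.\frac{d}{dt}\right|_{t=0}\phi(K+tL)=\int_\Sp h_L\,\ed(\delta\phi(K)).
\end{equation}

In the opposite direction, the {\it moment maps}
\[
 M^r\Phi(K):=\int_\Sp u^r\,\ed\Phi(K,u)\in\Sym^rV
\]
turn area measures into tensor valuations. The map $M^1$ is the {\it centroid map}. Moment maps relate local additive kinematic formulas to kinematic formulas for tensor valuations \cite{bernig,wannerer_ig}, and so one needs to know what information they lose. For unitarily invariant area measures and $r=1,2$ this was settled by Wannerer \cite{wannerer_module,wannerer_ig}. The general smooth case is due to Bernig.

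\begin{Theorem}[{\cite[Theorem 1]{bernig}}]\label{thm_bernig}
For $0\leq k\leq n-1$, an element of $\Area^{sm}_k$ is annihilated by $M^1$ if and only if it belongs to $\delta(\Val_{k+1}^{sm})$. If $k\geq1$ and $r\geq2$, then $M^r$ is injective on $\Area_k^{sm}$.
\end{Theorem}

Recently Knoerr \cite{knoerr_area} introduced a larger class, defined by axioms.

\begin{Definition}
A (continuous) area measure of degree $0\leq k\leq n-1$ is a map $\Phi$ from convex bodies to finite signed measures on $\Sp$ such that
\begin{enumerate}
\item $\Phi_f\in\Val_k$ for each $f\in C(\Sp)$;
\item $\Phi$ is local: if $h_K=h_L$ on an open set $U\subset\Sp$, then $\Phi(K)$ and $\Phi(L)$ agree on $U$.
\end{enumerate}
We write $\Area_k$ for the space of these maps.
\end{Definition}

Knoerr showed that the valuation property follows from the other conditions and that $\Area_k^{sm}$ is dense in $\Area_k$. He used this to extend Bernig's injectivity results for moment maps to continuous area measures. In particular, an area measure of positive degree is determined by $\binom{n+1}{2}$ scalar valuations, the entries of its second moment.

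\subsection{Results of the present paper}

Our first theorem shows that Theorem \ref{thm_bernig} and its continuous version need only $n-k$ of the $n$ coordinates. For a subspace $E\subset V$ with orthogonal projection $\pi_E$, put
\[
 M^r_E\Phi(K):=\int_\Sp(\pi_Eu)^r\,\ed\Phi(K,u)\in\Sym^rE.
\]
Let $\Val_k^{Lip}\subset\Val_k$ consist of the valuations which are Lipschitz, for the Hausdorff metric, on the bodies contained in $B$.

\begin{MainTheorem}\label{main_subspace}
Let $0\leq k\leq n-1$ and let $E\subset V$ be a subspace.
\begin{enumerate}
\item If $\dim E\geq n-k$, then \eqref{eq_variation} defines a bijection $\delta$ from $\Val_{k+1}^{Lip}$ onto the kernel of $M^1_E:\Area_k\to\Val_k\otimes E$.
\item If $\dim E\geq n-k$, $k\geq1$ and $r\geq2$, then $M^r_E$ is injective on $\Area_k$.
\item If $\dim E<n-k$, then no $M^r_E$, $r\geq 1$, is injective on $\Area_k^{sm}$, and the kernel of $M^1_E$ contains a smooth area measure which is not a first variation.
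\end{enumerate}
\end{MainTheorem}

For $E=V$, part (2) is the result of Bernig and Knoerr, and part (1) is the continuous form of the first half of Theorem \ref{thm_bernig}. We include short direct proofs of these cases. The new content is the passage to proper subspaces.

It is natural to go further and to allow arbitrary test functions. We say that $f_1,\ldots,f_m\in C(\Sp)$ {\it determine} a space of area measures if $\Phi\mapsto(\Phi_{f_1},\ldots,\Phi_{f_m})$ is injective on it. The least possible $m$ does not grow with the dimension.

\begin{MainTheorem}\label{main_continuous}
There is a function $f$ on $\Sp$, H\"older continuous of every exponent less than $1$, such that for all $1\leq k\leq n-1$
\begin{enumerate}
\item the single function $f$ determines $\Area_k^{sm}$;
\item the two functions $1,f$ determine $\Area_k$.
\end{enumerate}
Both statements hold for all $f$ in a residual subset of $C(\Sp)$.

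If $1\leq k\leq n-2$, then no single continuous function determines $\Area_k$, and (2) fails for every Lipschitz function $f$.
\end{MainTheorem}

By Theorem \ref{main_subspace}, one function determines $\Area_{n-1}$. No finite family determines $\Area_0$, which is the space of all measures on $\Sp$. The least number of continuous test functions is therefore known for all $n$ and $k$.

For smooth test functions the answer is quite different.

\begin{MainTheorem}\label{main_smooth}
For $1\leq k\leq n-1$, let $s(n,k)$ be the least number of smooth functions which determine $\Area_k$. Then
\[
 n-k\leq s(n,k)\leq\binom{n-k+1}{2}.
\]
Moreover,
\[
 s(n,1)=\binom n2,\qquad s(n,k)=n-k\quad\text{for all } k>\frac n2.
\]
The same holds with $\Area_k^{sm}$ in place of $\Area_k$.
\end{MainTheorem}

Together with Theorem \ref{main_subspace}, this shows that $\binom n2$ is the least size of a smooth family which works in all positive degrees at once. For $k>n/2$, an optimal family is $u_1-\frac12,u_2,\ldots,u_{n-k}$, in orthonormal coordinates. We do not know the exact value of $s(n,k)$ for $2\leq k\leq n/2$.

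\subsubsection*{Plan of the paper}

Section \ref{sec_prelim} contains the facts about valuations that we use. In Section \ref{sec_operator} we write an area measure as a differential operator in the support function. This replaces the computations with the Rumin operator in \cite{bernig}. Theorem \ref{main_subspace} is proved in Section \ref{sec_subspace}, except for part (3), which is treated with the other lower bounds in Section \ref{sec_lower}. Sections \ref{sec_continuous} and \ref{sec_smooth} complete the proofs of Theorems \ref{main_continuous} and \ref{main_smooth}.

\section{Valuations and area measures}\label{sec_prelim}

Our general reference is \cite{schneider_book}. We use the following known results.

\begin{enumerate}
\item[(V1)] (McMullen \cite{mcmullen}) The polarization
\[
 \phi(K_1,\ldots,K_k):=\frac1{k!}\sum_{\emptyset\neq I\subset\{1,\ldots,k\}}(-1)^{k-|I|}\phi\Big(\sum_{i\in I}K_i\Big)
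\]
of $\phi\in\Val_k$ is Minkowski linear in each argument, and $\phi(K,\ldots,K)=\phi(K)$. Fixing $j$ arguments and equating the others gives an element of $\Val_{k-j}$. We extend the polarization multilinearly to differences of support functions. These include all smooth functions on $\Sp$.
\item[(V2)] (Hadwiger \cite{hadwiger}) $\Val_n=\R\vol$.
\item[(V3)] (Klain \cite{klain}, Schneider \cite{schneider_simple}) If $k\leq n-2$ and $\phi\in\Val_k$ vanishes on all bodies of dimension less than $n$, then $\phi=0$. By induction on the dimension, any element of $\Val_k$ which vanishes on all bodies of dimension at most $k+1$ is zero.
\item[(V4)] (Alesker \cite[Proposition 3.3]{alesker}) If $\phi\in\Val_k$ and two of the smooth functions $h_1,\ldots,h_k$ have disjoint supports, then $\phi(h_1,\ldots,h_k)=0$.
\item[(V5)] A function $\gamma\in C(\Sp)$ satisfies $\int\gamma\,\ed S_{n-1}(K)=0$ for all $K$ if and only if it is linear. This follows from Minkowski's existence theorem \cite[Theorem 8.2.2]{schneider_book}.
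\end{enumerate}

Averaging $h_K$ against a smooth approximate identity on $\mathrm{SO}(n)$ gives bodies $K_\epsilon\to K$ with smooth support functions. If $h_K=h_L$ near a compact set, then so do $h_{K_\epsilon}$ and $h_{L_\epsilon}$ for small $\epsilon$. We refer to this as {\it smoothing}.

Let $\Phi\in\Area_k$. By Blaschke's selection theorem and the uniform boundedness principle, the total variation satisfies
\begin{equation}\label{eq_mass}
 \sup_{K\subset B}\|\Phi(K)\|<\infty.
\end{equation}
For $\psi\in C(\Sp)$, the product $\psi\Phi$ is again in $\Area_k$. We polarize $\Phi$ by the formula in (V1). This preserves locality, so that
\[
 \Phi(\,\cdot\,,K_2,\ldots,K_k)\in\Area_1.
\]
Hence any family which determines $\Area_1$ also determines $\Area_k$ for $k\geq1$. Note also that $\Phi(K_1,\ldots,K_k)$ vanishes on every open set on which some $h_{K_i}$ is linear.

The next lemma is due to Knoerr \cite{knoerr_area}. We include a proof.

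\begin{Lemma}\label{lemma_top}
Each $\Phi\in\Area_{n-1}$ equals $\gamma S_{n-1}$ for some $\gamma\in C(\Sp)$.
\end{Lemma}

\proof
By (V2), for $u\in\Sp$ there is a measure $\nu_u=\nu_{-u}$ with $\Phi(K)=\vol_{n-1}(K)\nu_u$ for all $K\subset u^\perp$. In particular, $\Phi$ vanishes on bodies of dimension less than $n-1$.

Let $P$ be a polytope and $P_w$ its face with outer normal $w$. Then $h_P=h_{P_w}$ near $w$, so $\Phi(P)=\Phi(P_w)$ near $w$. Taking $P\subset u^\perp$ shows that $\nu_u=\gamma(u)\delta_u+\gamma(-u)\delta_{-u}$ for some function $\gamma$, where $\delta_u$ is the Dirac measure. Taking an arbitrary $P$ then gives $\Phi(P)=\gamma S_{n-1}(P)$. Since $\nu_u$ depends weakly continuously on $u$, the function $\gamma$ is continuous. The lemma follows by approximation.
\endproof

Now let $k\geq1$, $\Phi\in\Area_k$, and let $W$ be a subspace of dimension $k+1$. Extend functions $\psi\in C(\Sp\cap W)$ to $1$-homogeneous functions on $W$. Then $K\mapsto[\psi\mapsto\Phi_{\psi\circ\pi_W}(K)]$ is an area measure on $W$. It is local because $h_K=h_K\circ\pi_W$ for $K\subset W$. Lemma \ref{lemma_top} yields $\gamma_W\in C(\Sp\cap W)$ such that
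\begin{equation}\label{eq_restriction}
 \int_\Sp\psi(\pi_Wu)\,\ed\Phi(K,u)=\int_{\Sp\cap W}\psi\gamma_W\,\ed S^W_k(K),\qquad K\subset W,
\end{equation}
where $S_k^W$ is the surface area measure in $W$.

\section{Area measures as differential operators}\label{sec_operator}

Let $g$ be the round metric on $\Sp$ and $\nabla^2$ its Hessian. For $h\in C^\infty(\Sp)$ put
\[
 \He h:=\nabla^2h+hg.
\]
We regard $\Sym^2u^\perp$ as the space of symmetric matrices which annihilate $u$. Then $\He h(u)$ is the euclidean Hessian at $u$ of the $1$-homogeneous extension of $h$. Writing $\xi\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$, we have
\begin{equation}\label{eq_leibniz}
 \He(fh)-f\He h=h\nabla^2f+2\,\ed f\,\ed h.
\end{equation}

The following proposition is a spherical version of Knoerr's integral representation of local functionals on convex functions \cite{knoerr_local}. We give a direct proof.

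\begin{Proposition}\label{prop_representation}
Let $k\geq1$ and $\Phi\in\Area_k$. There are a finite positive measure $\sigma$ on $\Sp$ and a bounded Borel field $p$ of symmetric $k$-linear forms $p_u$ on $\Sym^2u^\perp$ such that
\begin{equation}\label{eq_representation}
 \Phi(h_1,\ldots,h_k)=p(\He h_1,\ldots,\He h_k)\,\sigma,\qquad h_i\in C^\infty(\Sp).
\end{equation}
If $k\geq2$, then for $\sigma$-almost every $u$
\begin{equation}\label{eq_minors}
 p_u(\xi^2,\xi\eta,\,\cdot\,,\ldots,\,\cdot\,)=0,\qquad\xi,\eta\in u^\perp.
\end{equation}
\end{Proposition}

\proof
Let first $k=1$. If $c$ is a sufficiently large multiple of $\|h\|_{C^2}$, then $h+c$ and $c$ are support functions. Hence $\|\Phi(h)\|\leq C\|h\|_{C^2}$ by \eqref{eq_mass}, and $\supp\Phi(h)\subset\supp h$ by locality.

Identify an open hemisphere with an affine hyperplane by central projection. Let $\tilde h$ be the restriction to this hyperplane of the $1$-homogeneous extension of $h$. A continuous linear map from test functions to distributions which does not increase supports is locally a differential operator with distributional coefficients \cite[Theorem 5.2.3]{hormander}. On a bounded open set we may thus write
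\[
 \Phi(h)=\sum_{|\alpha|\leq d}\partial^\alpha\tilde h\cdot a_\alpha.
\]
Inserting monomials, cut off outside this set, shows by induction on $|\alpha|$ that the $a_\alpha$ are finite measures. If $d\geq3$, insert $\lambda^{-d}e^{i\lambda\langle\xi,x\rangle}$ and let $\lambda\to\infty$. The $C^2$-norm tends to zero, so $\sum_{|\alpha|=d}\xi^\alpha a_\alpha=0$ for all $\xi$. We may therefore take $d=2$. Affine functions are annihilated, so only terms with $|\alpha|=2$ occur. Each second derivative of $\tilde h$ is a linear function of $\He h$ with smooth coefficients. It follows that, for $\psi_j\in C(\Sp)$ and smooth $h_j$,
\begin{equation}\label{eq_tensorial}
 \sum_j\psi_j\He h_j=0\quad\Longrightarrow\quad\sum_j\psi_j\Phi(h_j)=0.
\end{equation}

For general $k$, the implication \eqref{eq_tensorial} holds in each argument. Choose finitely many smooth $b_j$ such that the $\He b_j(u)$ span $\Sym^2u^\perp$ for all $u$. Choose continuous fields $\ell_j$ of linear forms with $Q=\sum_j\ell_j(Q)\He b_j$ for all $Q$. Then
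\[
 \Phi(h_1,\ldots,h_k)=\sum_{j_1,\ldots,j_k}\ell_{j_1}(\He h_1)\cdots\ell_{j_k}(\He h_k)\,\Phi(b_{j_1},\ldots,b_{j_k}).
\]
This gives \eqref{eq_representation}, with $\sigma:=\sum|\Phi(b_{j_1},\ldots,b_{j_k})|$.

To prove \eqref{eq_minors}, fix the last $k-2$ arguments among the $b_j$ and omit them from the notation. For $v\in\Sp$ and $0<\epsilon\leq1$, the function $h(u)=(\langle u,v\rangle^2+\epsilon^2)^{1/2}$ is the support function of an ellipsoid in $2B$. With $\bar v:=\pi_{u^\perp}v$ we have
\[
 \He h=\frac{\epsilon^2}{h^3}\bar v^2+\frac{\epsilon^2}{h}g.
\]
The two coefficients are at most $1/\epsilon$ and $\epsilon$. Since $\|\Phi(h,h)\|$ is bounded,
\[
 \int_\Sp\frac{\epsilon^5}{(\langle u,v\rangle^2+\epsilon^2)^3}\,|p_u(\bar v^2,\bar v^2)|\,\ed\sigma(u)\leq C\epsilon
\]
uniformly in $v$. Up to a constant factor, $\epsilon^5(t^2+\epsilon^2)^{-3}$ is an approximate identity in $t$. Integrating over $v$ and applying Fatou's lemma gives
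\[
 \int_\Sp\int_{\Sp\cap u^\perp}|p_u(v^2,v^2)|\,\ed v\,\ed\sigma(u)=0.
\]
Thus, for almost every $u$, we have $p_u(\xi^2,\xi^2)=0$ for all $\xi\in u^\perp$. Differentiating in $\xi$ yields \eqref{eq_minors}.
\endproof

\begin{Lemma}\label{lemma_identities}
Let $h,h'\in C^\infty(\Sp)$, extended $1$-homogeneously, and put $w_a:=h\partial_ah'-h'\partial_ah$. Let $Q=(Q_{ab})$ be a smooth field with $Q(u)\in\Sym^2u^\perp$. Then
\begin{align}
 \sum_au_a\He w_a&=2(h'\He h-h\He h'),\label{eq_first}\\
 \sum_{a,b}u_au_b\He Q_{ab}&=2Q.\label{eq_second}
\end{align}
\end{Lemma}

\proof
If a vector field $w$ on $V\setminus\{0\}$ satisfies $\sum_ay_aw_a(y)=0$, then differentiation gives
\[
 \sum_ay_a\partial_iw_a=-w_i,\qquad\sum_ay_a\partial_i\partial_jw_a=-\partial_iw_j-\partial_jw_i.
\]
By Euler's identity this applies to the given $w$, and \eqref{eq_first} follows. It also applies to each row of the $1$-homogeneous extension of $Q$. Hence
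\[
 \sum_{a,b}y_ay_b\partial_i\partial_jQ_{ab}=-\sum_ay_a(\partial_iQ_{aj}+\partial_jQ_{ai})=2Q_{ij}.
\]
\endproof

\section{Moments along a subspace}\label{sec_subspace}

The key point is that a non-zero centroid cannot stay in a subspace of dimension $k$.

\begin{Proposition}\label{prop_centroid}
Let $\Phi\in\Area_k$ and $\dim E\geq n-k$. If $M^1_E\Phi=0$, then $M^1\Phi=0$.
\end{Proposition}

\proof
We may assume that $k\geq1$. Let $W$ be a subspace of dimension $k+1$. It contains a unit vector $v\in E$. By \eqref{eq_restriction},
\[
 \pi_WM^1\Phi(K)=\int_{\Sp\cap W}w\,\gamma_W(w)\,\ed S_k^W(K,w),\qquad K\subset W.
\]
The left hand side is orthogonal to $v$. By (V5), the function $\langle w,v\rangle\gamma_W(w)$ is therefore linear. It vanishes on $v^\perp$, so it is a multiple of $\langle w,v\rangle$. As $\gamma_W$ is continuous, it is constant. Hence $\pi_WM^1\Phi(K)=0$.

We have shown that $M^1\Phi(K)\in(E+W)^\perp$ for $K\subset W$. The subspaces $W$ with $E+W=V$ are dense. By continuity, $M^1\Phi$ vanishes on all bodies of dimension at most $k+1$, and (V3) gives $M^1\Phi=0$.
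\endproof

\proof[Proof of Theorem \ref{main_subspace}, part (1)]
By Proposition \ref{prop_centroid}, it is enough to treat $E=V$.

Let $M^1\Phi=0$. For differences of support functions put
\[
 \Lambda(h_0,\ldots,h_k):=\int_\Sp h_0\,\ed\Phi(h_1,\ldots,h_k).
\]
We claim that $\Lambda$ is symmetric. Let $k\geq1$ and $\Psi:=\Phi(\,\cdot\,,h_2,\ldots,h_k)\in\Area_1$. Then $M^1\Psi=0$. For smooth $h,h'$, equations \eqref{eq_tensorial} and \eqref{eq_first} give
\[
 \int h'\,\ed\Psi(h)-\int h\,\ed\Psi(h')=\frac12\sum_a\int u_a\,\ed\Psi(w_a)=0.
\]
The claim follows by smoothing.

Define $\phi(K):=\frac1{k+1}\Lambda(h_K,\ldots,h_K)$. This function is translation invariant and $(k+1)$-homogeneous. By symmetry, it satisfies \eqref{eq_variation} with $\delta\phi=\Phi$. The difference $\phi(K)-\phi(L)$ is an average of terms $\Lambda(h_K-h_L,\ldots)$ whose other arguments are $h_K$ or $h_L$. So $\phi$ is Lipschitz by \eqref{eq_mass}.

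Let us check that $\phi$ is a valuation. Suppose that $K\cup L$ is convex and put
\[
 h:=h_{K\cup L}=\max(h_K,h_L),\qquad a:=h-h_K,\qquad b:=h-h_L.
\]
Then $h_{K\cap L}=h-a-b$. On the open set $\{a\neq0\}$ we have $h=h_L$. If $k\geq1$, locality thus gives $\Lambda(a,b,\ldots)=0$. For every $k$, the polynomial
\[
 q(s,t):=\Lambda(h-sa-tb,\ldots,h-sa-tb)
\]
therefore has no mixed terms. Hence $q(0,0)+q(1,1)=q(1,0)+q(0,1)$, which is the valuation property.

Conversely, let $\phi\in\Val_{k+1}^{Lip}$. Differentiating the Lipschitz estimate for $\phi(K+tL)-\phi(K+tL')$ at $t=0$ gives
\[
 |\phi(h_L-h_{L'},K,\ldots,K)|\leq C\|h_L-h_{L'}\|_\infty,\qquad K\subset B.
\]
So $f\mapsto(k+1)\phi(f,K,\ldots,K)$ extends to a measure $\delta\phi(K)$ which satisfies \eqref{eq_variation} and \eqref{eq_mass}. By (V1) and uniform approximation, $(\delta\phi)_f\in\Val_k$ for all $f\in C(\Sp)$.

Suppose that $h_K=h_L$ on an open set $U$, and let $f\in C_c^\infty(U)$. Replacing one argument at a time and using (V4), we get $\phi(f,K_\epsilon,\ldots,K_\epsilon)=\phi(f,L_\epsilon,\ldots,L_\epsilon)$ for small $\epsilon$. Hence $\delta\phi$ is local. Its centroid vanishes because $\phi$ is translation invariant. Finally, $\delta$ is injective since $(k+1)\phi(K)=\int h_K\,\ed(\delta\phi(K))$.
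\endproof

The last formula also holds for smooth $\phi$, whose first variation lies in the kernel of $M^1$. Hence $\Val_{k+1}^{sm}\subset\Val_{k+1}^{Lip}$.

\proof[Proof of Theorem \ref{main_subspace}, part (2)]
Let first $\Psi\in\Area_1$ satisfy $M^2\Psi=0$. For smooth $\psi$ and $h$, apply \eqref{eq_second} to $Q=\psi\He h$. By \eqref{eq_tensorial},
\[
 2\int\psi\,\ed\Psi(h)=\sum_{a,b}\int u_au_b\,\ed\Psi(Q_{ab})=0.
\]
Thus $M^2$ is injective on $\Area_1$, and hence on $\Area_k$.

Now let $M^r_E\Phi=0$, where $E$ is spanned by the first $m$ basis vectors. We show that $\Phi_q=0$ for all monomials $q$ of degree $r$, by induction on the number of factors $u_a$ with $a>m$. If there is no such factor, this is the assumption. Otherwise write $q=u_aq'$ with $a>m$. The induction hypothesis gives $M^1_E(q'\Phi)=0$. By Proposition \ref{prop_centroid}, $M^1(q'\Phi)=0$, and so $\Phi_q=0$.

In particular $M^2(u_a^{r-2}\Phi)=0$, whence $u_a^{r-2}\Phi=0$ for all $a$. The coordinates have no common zero on $\Sp$, so $\Phi=0$.
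\endproof

\section{Area measures with vanishing moments}\label{sec_lower}

We use coordinates $(x,u)$ on $V\times\Sp$ and the multi-index notation $\ed x_I$, $\ed u_I$. Recall that $\nc(K)$ is a cycle. If $h_K$ is smooth, it is parametrized by $u\mapsto(\partial h_K(u),u)$, where $\partial$ is the euclidean gradient. In particular $x=u$ on $\nc(B)$.

\begin{Lemma}\label{lemma_exact}
Let $0\leq k\leq n-2$ and $l:=n-k-2$. Let $t_0,\ldots,t_l$ be smooth functions with linearly independent differentials on a non-empty open set $U\subset\Sp$. There is $\Psi\in\Area_k^{sm}$, concentrated on a compact subset of $U$, such that $\Psi_{t_0}\neq0$, while $\Psi_f=0$ for each $f\in C^\infty(U)$ with $\ed f\wedge\ed t_1\wedge\ldots\wedge\ed t_l=0$.
\end{Lemma}

\proof
Choose $I$ with $|I|=k$ such that $\ed t_0\wedge\ldots\wedge\ed t_l\wedge\ed u_I\neq0$ at some point of $U$. Let $\chi\geq0$ be a bump function with small support around this point. Put $\beta:=\ed t_1\wedge\ldots\wedge\ed t_l\wedge\ed x_I$, and let $\Psi$ be defined by the form $\ed\chi\wedge\beta$. By Stokes' theorem,
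\[
 \Psi_f(K)=-\int_{\nc(K)}\chi\,\ed f\wedge\beta.
\]
This vanishes for the stated $f$. It does not vanish for $f=t_0$ and $K=B$.
\endproof

\proof[Proof of Theorem \ref{main_subspace}, part (3)]
If $k=n-1$, then $E=0$ and $u_1S_{n-1}$ is an example. Let $k\leq n-2$. After enlarging $E$, we may assume that it is spanned by the first $l+1=n-k-1$ basis vectors. Apply Lemma \ref{lemma_exact} on $\{u_1>0\}$, with $t_0=u_n/u_1$ and $t_j=u_{j+1}/u_1$ for $1\leq j\leq l$. Then $\Phi:=u_1^{-r}\Psi$ is smooth and non-zero, and $M^r_E\Phi=0$. For $r=1$ we have $\Phi_{u_n}\neq0$, so $\Phi$ is not a first variation.
\endproof

\begin{Proposition}\label{prop_lower}
Let $1\leq k\leq n-2$.
\begin{enumerate}
\item Fewer than $n-k$ smooth functions do not determine $\Area_k^{sm}$.
\item One continuous function does not determine $\Area_k$.
\item If $f$ is Lipschitz, then $1,f$ do not determine $\Area_k$.
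\end{enumerate}
\end{Proposition}

\proof
(1) Let $f_1,\ldots,f_m$ be given, with $m-1\leq l=n-k-2$. We may assume that $f_1$ has no zero on some open set $U$. After shrinking $U$, the differentials of the quotients $f_a/f_1$ span a space of constant dimension at most $l$. Shrinking again, we find $t_0,\ldots,t_l$ as in Lemma \ref{lemma_exact} such that this space lies in the span of $\ed t_1,\ldots,\ed t_l$. Then $\Phi:=\Psi/f_1$ is non-zero and $\Phi_{f_a}=0$ for all $a$.

(2) For $m=1$, the same construction works when $f_1$ is only continuous, and it gives $\Phi\in\Area_k$.

(3) By (2), we may assume that $f$ is not constant. Choose $I,J$ with $|I|=k$ and $|J|=n-k-2$ such that $\ed f\wedge\ed u_I\wedge\ed u_J\neq0$ on a set of positive measure. Put $\beta:=\ed x_I\wedge\ed u_J$. Take smooth $f_j$ which converge uniformly to $f$ and have uniformly bounded gradients. Let $\Phi^j$ be defined by the form $\ed f_j\wedge\beta$.

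This form is a combination of the fixed forms $\ed u_a\wedge\beta$ with uniformly bounded coefficients. So \eqref{eq_mass} holds uniformly in $j$. For smooth $\psi$, the valuations
\[
 \Phi^j_\psi(K)=-\int_{\nc(K)}f_j\,\ed\psi\wedge\beta
\]
converge uniformly for $K\subset B$. By the uniform bound, $\Phi^j_\psi$ converges in this way for each continuous $\psi$. The limits define some $\Phi\in\Area_k$. Stokes' theorem gives $\Phi^j_1=\Phi^j_{f_j}=0$, hence $\Phi_1=\Phi_f=0$. On the other hand, $\Phi(B)$ is the non-zero measure given by $\ed f\wedge\ed u_I\wedge\ed u_J$.
\endproof

In degree $1$ there is a better bound. Its proof is the standard dimension count for underdetermined linear systems, compare \cite[Section 2.3.8]{gromov}.

\begin{Proposition}\label{prop_count}
Fewer than $\binom n2$ smooth functions do not determine $\Area_1^{sm}$.
\end{Proposition}

\proof
Let $m<\binom n2$ and $A(h_1,\ldots,h_m):=\sum_af_a\He h_a$. In a chart, we look for a linear differential operator $R\neq0$ of order at most $d$, from symmetric $2$-tensors to functions, with $R\circ A=0$. No derivatives of the coefficients of $R$ occur in $R\circ A$. At each point, we thus have a homogeneous linear system with
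\[
 m\binom{d+n+1}{n-1}\ \text{equations and}\ \binom n2\binom{d+n-1}{n-1}\ \text{unknowns},
\]
which depends smoothly on the point. For large $d$ there are more unknowns than equations. On a small open set $U$ where the rank is constant, there is a smooth solution $R\neq0$.

Let $R^*$ be the formal adjoint and choose $\chi\in C_c^\infty(U)$ with $Q:=R^*\chi\neq0$. Then $\int_\Sp f_a\langle Q,\He h\rangle\vol_\Sp=0$ for all $a$ and all smooth $h$. The columns $Qe_b$ of $Q$ are vector fields on $\Sp$. The form $\sum_b\ed x_b\wedge i_{Qe_b}\vol_\Sp$ defines $\Phi\in\Area_1^{sm}$ with $\Phi(h)=\langle Q,\He h\rangle\vol_\Sp$. Hence $\Phi\neq0$ and $\Phi_{f_a}=0$ for all $a$.
\endproof

\section{Continuous test functions}\label{sec_continuous}

Let $\mathcal T$ be the space of continuous symmetric $2$-tensor fields on $\Sp$, with the uniform norm.

\begin{Definition}
A function $f\in C(\Sp)$ is called oscillating if for all $Q\in\mathcal T$ and $\tau>0$ there are $h,h'\in C^\infty(\Sp)$ with
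\begin{equation}\label{eq_oscillating}
 \|h'\|_\infty+\|f\He h+\He h'-Q\|_\infty<\tau.
\end{equation}
\end{Definition}

\begin{Proposition}\label{prop_oscillating}
Let $f$ be oscillating, $k\geq1$ and $\Phi\in\Area_k$. If $\Phi_f=0$ and $\Phi_1\in\Val_k^{Lip}$, then $\Phi=0$.
\end{Proposition}

\proof
By the formula in (V1), both assumptions pass to $\Phi(\,\cdot\,,K_2,\ldots,K_k)$. So let $k=1$. In the notation of Proposition \ref{prop_representation}, the assumptions imply that
\[
 \int p(f\He h)\,\ed\sigma=0,\qquad\left|\int p(\He h')\,\ed\sigma\right|\leq C\|h'\|_\infty
\]
for all smooth $h,h'$. By \eqref{eq_oscillating}, $\int p(Q)\,\ed\sigma=0$ for all $Q\in\mathcal T$. Hence $\Phi=0$.
\endproof

To construct oscillating functions, we produce rank one tensors by fast oscillations. This idea comes from Nash's construction of $C^1$ isometric embeddings \cite{nash}. Let $\Theta$ be the finite set of functions $u_a+u_b$, $a\leq b$. The tensors $(\ed\theta)^2$, $\theta\in\Theta$, span $\Sym^2u^\perp$ at each point. For fixed $f$, the fields $Q$ for which \eqref{eq_oscillating} can be achieved for every $\tau$ form a closed subspace of $\mathcal T$. It is therefore enough to consider $Q=\psi(\ed\theta)^2$, with $\psi$ in a countable dense set of smooth functions.

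\begin{Lemma}\label{lemma_resonance}
Let $\psi$ and $f_0$ be smooth, $\theta\in\Theta$, $0<\epsilon\leq1\leq\lambda$, and
\[
 f=f_0+\epsilon\cos\lambda\theta+\rho,\qquad\rho\in C(\Sp).
\]
Then there are smooth $h,h'$ with
\[
 \|h'\|_\infty+\|f\He h+\He h'-\psi(\ed\theta)^2\|_\infty\leq C\left(\frac{1+\|f_0\|_{C^2}}{\epsilon\lambda}+\frac{\|\rho\|_\infty}{\epsilon}\right),
\]
where $C$ depends only on $n$ and $\psi$.
\end{Lemma}

\proof
For smooth $\chi$ we have
\[
 \He(\chi\cos\lambda\theta)=-\lambda^2\chi\cos(\lambda\theta)(\ed\theta)^2+O(\lambda\|\chi\|_{C^2}).
\]
Put
\[
 h:=-\frac{2\psi}{\epsilon\lambda^2}\cos\lambda\theta,\qquad
 h':=\frac{2f_0\psi}{\epsilon\lambda^2}\cos\lambda\theta+\frac{\psi}{4\lambda^2}\cos2\lambda\theta.
\]
Then $\|h'\|_\infty$ is of the stated size. Up to errors of the same size,
\begin{align*}
 f\He h&\approx\Big(\frac{2f_0}{\epsilon}\cos\lambda\theta+1+\cos2\lambda\theta\Big)\psi(\ed\theta)^2,\\
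 \He h'&\approx-\Big(\frac{2f_0}{\epsilon}\cos\lambda\theta+\cos2\lambda\theta\Big)\psi(\ed\theta)^2.
\end{align*}
Adding these two lines gives the claim.
\endproof

\proof[Proof of Theorem \ref{main_continuous}]
Smooth valuations are Lipschitz. By Proposition \ref{prop_oscillating}, every oscillating function therefore satisfies (1) and (2).

Let $\theta_j$ run periodically through $\Theta$, and define
\[
 f:=\sum_{j\geq4}\epsilon_j\cos\lambda_j\theta_j,\qquad\lambda_j:=2^{j!},\qquad\epsilon_j:=\frac{\lambda_{j-1}^3}{\lambda_j}=\lambda_j^{3/j-1}.
\]
For $0<\alpha<1$ we have $\sum_j\epsilon_j\lambda_j^\alpha<\infty$, so $f$ is H\"older continuous of exponent $\alpha$. Apply Lemma \ref{lemma_resonance} to the $j$-th term, with $f_0$ the sum of the earlier terms and $\rho$ the sum of the later ones. Then $\|f_0\|_{C^2}\leq C\lambda_{j-1}^2$ and $\|\rho\|_\infty\leq2\epsilon_{j+1}$. The error is $O(\lambda_{j-1}^{-1}+\epsilon_{j+1}/\epsilon_j)$, which tends to zero. Each $\theta\in\Theta$ occurs infinitely often, so $f$ is oscillating.

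For fixed $Q=\psi(\ed\theta)^2$ and $\tau$, the set of functions for which \eqref{eq_oscillating} has a solution is open in $C(\Sp)$. By Lemma \ref{lemma_resonance}, it contains $f_0+\lambda^{-1/2}\cos\lambda\theta$ for each smooth $f_0$ and large $\lambda$. So it is dense. Taking a countable intersection shows that the oscillating functions form a residual set.

The last statement of the theorem is contained in Proposition \ref{prop_lower}.
\endproof

\section{Smooth test functions}\label{sec_smooth}

It remains to find $n-k$ smooth functions which determine $\Area_k$ when $k>n/2$. The restriction on $k$ enters through the following standard fact of hard Lefschetz type.

\begin{Lemma}\label{lemma_lefschetz}
Let $T$ be a euclidean space of dimension $d$ with metric $g_T$, and let $q$ be a symmetric $j$-linear form on $\Sym^2T$, where $2j>d$. Suppose that $q$ vanishes whenever one argument equals $g_T$, and whenever two arguments equal the same square $\xi^2$. Then $q=0$.
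\end{Lemma}

\proof
Fix an orthonormal basis $\xi_1,\ldots,\xi_d$. For a set $I=\{i_1,\ldots,i_j\}$ put $a_I:=q(\xi_{i_1}^2,\ldots,\xi_{i_j}^2)$. Expanding the squares shows that
\[
 \sum_{|J|=j-1}\Big(\sum_{I\supset J}a_I\Big)^2=\sum_{|J|=j+1}\Big(\sum_{I\subset J}a_I\Big)^2+(2j-d)\sum_Ia_I^2.
\]
By assumption the left hand side is zero, so all $a_I$ vanish. Hence $q(Q,\ldots,Q)=0$ for diagonal $Q$. Since the basis was arbitrary, $q=0$.
\endproof

\begin{Proposition}\label{prop_shifted}
Let $n/2<k\leq n-1$, let $\dim E=n-k$, and let $e\in E$ be a unit vector. Then the components of
\[
 F:\Sp\to E,\qquad F(u):=\pi_Eu-\tfrac12e,
\]
determine $\Area_k$.
\end{Proposition}

\proof
Suppose that $\int F\,\ed\Phi(K)=0$ for all $K$. Let $p,\sigma$ be as in Proposition \ref{prop_representation}, and note that $k\geq2$. Put
\[
 W_0:=\R e\oplus E^\perp,\qquad\Sigma:=\Sp\cap W_0,\qquad Z:=F^{-1}(0)\subset\Sigma.
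\]
In Steps 1 to 4 we show that $\Phi$ is concentrated on $\Sigma$. If $k=n-1$, then $\Sigma=\Sp$ and only Step 5 is needed.

\smallskip
{\it Step 1: a pointwise condition.} The complement of $\Sigma$ is covered by the hemispheres $U=\{\ell>0\}$, where $\ell(u)=\langle u,w\rangle=\langle F(u),w\rangle$ and $w\in E\cap e^\perp$. Fix one of them and put $f_v:=\langle F,v\rangle/\ell$ for $v\in E$. We claim that for all $v,v'\in E$
\begin{equation}\label{eq_pointwise}
 p(\ed f_v\,\ed f_{v'},\,\cdot\,,\ldots,\,\cdot\,)=0\qquad\sigma\text{-almost everywhere on }U.
\end{equation}

Write $f=f_v$. For $\varphi\in C_c^\infty(U)$ put
\[
 D_v\varphi:=\He(f\varphi)-f\He\varphi=\varphi\nabla^2f+2\,\ed f\,\ed\varphi.
\]
Both $\ell$ and $\ell f$ are components of $F$. Therefore
\begin{equation}\label{eq_first_order}
 \int\ell\,p(D_v\varphi,\He h_2,\ldots,\He h_k)\,\ed\sigma=0,\qquad h_i\in C^\infty(U).
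\end{equation}
Fix $h_3,\ldots,h_k$ and omit them from the notation. We have
\begin{gather*}
 D_v(f\varphi)=fD_v\varphi+2\varphi(\ed f)^2,\qquad D_v(f^2\varphi)=f^2D_v\varphi+4f\varphi(\ed f)^2,\\
 f^2\He1-2f\He f+\He(f^2)=2(\ed f)^2.
\end{gather*}
Using \eqref{eq_minors} in the last equality, we obtain
\begin{align*}
 &p(D_v(f^2\varphi),\He1)-2p(D_v(f\varphi),\He f)+p(D_v\varphi,\He(f^2))\\
 &\qquad=2p(D_v\varphi,(\ed f)^2)-4\varphi\,p((\ed f)^2,\nabla^2f)=-2\varphi\,p((\ed f)^2,\nabla^2f).
\end{align*}
Since $\varphi$ is arbitrary, \eqref{eq_first_order} gives $p((\ed f)^2,\nabla^2f)=0$ almost everywhere on $U$. By \eqref{eq_leibniz} and $\He\ell=0$,
\[
 \ell\,\nabla^2f=-\tfrac12\langle e,v\rangle g-2\,\ed f\,\ed\ell.
\]
If $\langle e,v\rangle\neq0$, it follows from \eqref{eq_minors} that $p((\ed f)^2,g,\,\cdot\,,\ldots,\,\cdot\,)=0$ almost everywhere on $U$.

Consider such a point $u$, with $\xi:=\ed f\neq0$. By \eqref{eq_minors}, the $(k-1)$-linear form $p_u(\xi^2,\,\cdot\,,\ldots,\,\cdot\,)$ depends only on the restrictions of its arguments to $T=u^\perp\cap\xi^\perp$. As $2(k-1)>n-2=\dim T$, it vanishes by Lemma \ref{lemma_lefschetz}. This proves \eqref{eq_pointwise} for $v=v'\notin e^\perp$. The general case follows by continuity and polarization.

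\smallskip
{\it Step 2: more vanishing moments.} Let $G$ be a positively $1$-homogeneous function on $E$ which is smooth away from $0$ and vanishes near $\pm e$. We claim that
\begin{equation}\label{eq_homogeneous}
 \int G\circ F\,\ed\Phi(h,K_2,\ldots,K_k)=0,\qquad h\in C_c^\infty(\Sp\setminus Z),
\end{equation}
for all convex bodies $K_i$.

By smoothing, we may assume that the $h_{K_i}$ are smooth. The function $G\circ F$ vanishes near each point of $\Sigma\setminus Z$. By a partition of unity, we may thus assume that $h\in C_c^\infty(U)$, with $U$ as in Step 1. Let $(e_a)$ be an orthonormal basis of $E$. Let $\gamma,\gamma_a,\gamma_{ab}$ be the values of $G$ and of its first and second partial derivatives at $F/\ell=\sum_af_{e_a}e_a$. Then $G\circ F=\ell\gamma$, and \eqref{eq_leibniz} gives
\[
 \gamma\He h=\He(\gamma h)-\sum_aD_{e_a}(\gamma_ah)+h\sum_{a,b}\gamma_{ab}\,\ed f_{e_a}\ed f_{e_b}.
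\]
Insert this into $\int\ell\,p(\,\cdot\,,\He h_{K_2},\ldots,\He h_{K_k})\,\ed\sigma$. The three terms on the right contribute zero, by $\Phi_\ell=0$, \eqref{eq_first_order} and \eqref{eq_pointwise} respectively. This proves \eqref{eq_homogeneous}.

\smallskip
{\it Step 3: segments.} Call $(v_1,\ldots,v_k)\in V^k$ {\it admissible} if $N:=\{v_1,\ldots,v_k\}^\perp$ is complementary to $E^\perp$, and the point $z\in N$ with $\pi_Ez=e/2$ satisfies $|z|<1$. This is an open condition. Put $I_j:=[0,v_j]$. We claim that for an admissible tuple
\begin{equation}\label{eq_segments}
 \Phi(I_1,\ldots,I_k)=0\quad\text{on }\Sp\setminus\Sigma.
\end{equation}

Let $N':=\{v_2,\ldots,v_k\}^\perp$. The set $\{y\in N':\pi_Ey=e/2\}$ is a line which misses the origin and meets $N$ only in $z$. Hence $Z\cap N'$ consists of two linearly independent points $z_\pm$, and we may assume that $v_1$ belongs to the cone
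\[
 \Gamma:=\{v:\langle v,z_+\rangle>0>\langle v,z_-\rangle\}.
\]
For $G$ as in Step 2, define $\mu\in\Val_1$ by
\[
 \mu(K):=\int G\circ F\,\ed\Phi(K,I_2,\ldots,I_k).
\]
The measure in this integral is concentrated on $N'$, since $h_{I_j}$ is locally linear off $v_j^\perp$. So $\mu(h)=0$ for smooth $h$ supported away from $N'$. By \eqref{eq_homogeneous} and a partition of unity, $\mu(h)=0$ for all smooth $h$ which vanish near $z_\pm$. Smoothing shows that $\mu(K)$ depends only on the germs of $h_K$ at $z_\pm$.

Consider the continuous function $v\mapsto\mu([0,v])$. It vanishes if $\langle v,z_+\rangle\langle v,z_-\rangle>0$, because the germs are then those of a single point. By continuity it vanishes on $\partial\Gamma$. It is additive on $\Gamma$, since $[0,v]+[0,v']$ and $[0,v+v']$ have the same germs for $v,v'\in\Gamma$. By continuity it is additive on the closure of $\Gamma$. Each vector in $\Gamma$ is a sum of two vectors in $\partial\Gamma$, so $\mu(I_1)=0$.

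Thus the measure $\Phi(I_1,\ldots,I_k)$, which is concentrated on $\Sp\cap N$, annihilates all the functions $G\circ F$. On $\Sp\cap N$ we have $F(u)=\pi_E(u-z)$. Since $|z|<1$, the map $F/|F|$ is a homeomorphism from $\Sp\cap N$ onto $\Sp\cap E$. It takes $\Sigma\cap N$ onto $\{\pm e\}$. This proves \eqref{eq_segments}.

\smallskip
{\it Step 4: the support.} Let $u\in\Sp\setminus\Sigma$. Then $\pi_Eu$ and $e$ are linearly independent, so some complement $N$ of $E^\perp$ contains $u$ and $e$. Any basis $v_1,\ldots,v_k$ of $N^\perp$ is admissible, with $z=e/2$. Choose open neighborhoods $\Omega_j$ of $v_j$ whose product consists of admissible tuples.

For non-negative $\rho\in C_c^\infty(\Omega_j)$, the function
\[
 h_\rho(y):=\int_V\max(\langle y,v\rangle,0)\,\rho(v)\,\ed v
\]
is the support function of a limit of sums of segments $[0,tv]$ with $t>0$ and $v\in\Omega_j$. By \eqref{eq_segments} and continuity, $\Phi(h_{\rho_1},\ldots,h_{\rho_k})=0$ on $\Sp\setminus\Sigma$ whenever $\supp\rho_j\subset\Omega_j$. Moreover, $h_\rho$ is smooth on $\Sp$, and
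\[
 \He h_\rho(u)=\int_{u^\perp}v^2\rho(v)\,\ed v.
\]
Since $\Omega_j\cap u^\perp$ is non-empty and open in $u^\perp$, these tensors span $\Sym^2u^\perp$ for each $j$. Finitely many of the $\He h_\rho$ then span at all points near $u$. By \eqref{eq_representation}, $p=0$ almost everywhere near $u$. Hence every $\Phi(K)$ is concentrated on $\Sigma$.

\smallskip
{\it Step 5: conclusion.} Let $W$ be a subspace of dimension $k+1$ such that $\pi_W:W_0\to W$ is bijective. Each continuous function on $\Sigma$ is then of the form $\psi\circ\pi_W$, with $\psi$ as in \eqref{eq_restriction}. Take the $\psi$ which corresponds to $\langle F,e\rangle$. By \eqref{eq_restriction} and (V5), the function $\psi\gamma_W$ is linear. It vanishes in the directions of $\pi_WZ$. These span $W$, because the small sphere $Z$ spans $W_0$. Hence $\psi\gamma_W=0$. As $\psi\neq0$ on a dense set, $\gamma_W=0$.

By \eqref{eq_restriction}, we get $\Phi(K)=0$ for all $K\subset W$. The subspaces $W$ under consideration are dense, so $\Phi=0$ by continuity and (V3).
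\endproof

\proof[Proof of Theorem \ref{main_smooth}]
The upper bound $\binom{n-k+1}{2}$ is Theorem \ref{main_subspace}, part (2), with $r=2$ and $\dim E=n-k$. The lower bound $n-k$ is trivial for $k=n-1$, and follows from Proposition \ref{prop_lower} otherwise. The two equalities now follow from Propositions \ref{prop_count} and \ref{prop_shifted}. All upper bounds were proved for $\Area_k$ and all lower bounds for $\Area_k^{sm}$, so the statements hold for both spaces.
\endproof

\begin{thebibliography}{99}

\bibitem{alesker} S.~Alesker, On P.~McMullen's conjecture on translation invariant valuations, {\it Adv. Math.} 155 (2000), 239--263.

\bibitem{bernig} A.~Bernig, Dual area measures and local additive kinematic formulas, {\it Geom. Dedicata} 203 (2019), 85--110; arXiv:1703.07991.

\bibitem{gromov} M.~Gromov, {\it Partial differential relations}, Springer, Berlin, 1986.

\bibitem{hadwiger} H.~Hadwiger, {\it Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

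\bibitem{hormander} L.~H\"ormander, {\it The analysis of linear partial differential operators I}, second edition, Springer, Berlin, 1990.

\bibitem{klain} D.~A.~Klain, A short proof of Hadwiger's characterization theorem, {\it Mathematika} 42 (1995), 329--339.

\bibitem{knoerr_local} J.~Knoerr, Integral representation of polynomial local functionals on convex functions, preprint, 2026, arXiv:2604.24485.

\bibitem{knoerr_area} J.~Knoerr, Translation invariant area measures on convex bodies, preprint, 2026, arXiv:2605.30927.

\bibitem{mcmullen} P.~McMullen, Valuations and Euler-type relations on certain classes of convex polytopes, {\it Proc. London Math. Soc.} (3) 35 (1977), 113--135.

\bibitem{nash} J.~Nash, $C^1$ isometric imbeddings, {\it Ann. of Math.} (2) 60 (1954), 383--396.

\bibitem{schneider_simple} R.~Schneider, Simple valuations on convex bodies, {\it Mathematika} 43 (1996), 32--39.

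\bibitem{schneider_book} R.~Schneider, {\it Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, Cambridge, 2014.

\bibitem{wannerer_module} T.~Wannerer, The module of unitarily invariant area measures, {\it J. Differential Geom.} 96 (2014), 141--182.

\bibitem{wannerer_ig} T.~Wannerer, Integral geometry of unitary area measures, {\it Adv. Math.} 263 (2014), 1--44.

\end{thebibliography}

\end{document}
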